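\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={red}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\HRic}{\mathrm{HRic}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}

\title[Convergence of the Ricci iteration]{A short proof that the Ricci iteration converges to a cscK metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

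\begin{document}

\begin{abstract}
By a theorem of K.~Zhang, Rubinstein's Ricci iteration converges smoothly, modulo automorphisms, in every K\"ahler class that contains a constant scalar curvature K\"ahler metric. We give a simpler proof, which needs no gradient or Laplacian estimate along the sequence. One application of the maximum principle leads to a H\"older bound for the potentials, convexity of the K-energy identifies their limits, and the inverse function theorem turns H\"older convergence into smooth convergence. The method also shows that the automorphisms can be dropped and that the convergence is exponentially fast.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and $\Omega$ a K\"ahler class. Calabi's problem asks for a constant scalar curvature K\"ahler (cscK) metric in $\Omega$, that is, a K\"ahler form $\omega\in\Omega$ with
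$$
R(\omega):=\tr_\omega\Ric(\omega)=\bar R,\qquad \bar R:=2\pi n\,\frac{c_1(X)\cdot\Omega^{n-1}}{\Omega^n}.
$$
Through the work of Darvas--Rubinstein \cite{DR17}, Berman--Darvas--Lu \cite{BDL20} and Chen--Cheng \cite{CC1,CC2}, solvability is now characterized by properness of the K-energy. This paper concerns a way of reaching the solution from an arbitrary initial metric.

A closed $(1,1)$-form on $X$ is harmonic exactly when its trace is constant. So the cscK equation reads $\Ric(\omega)=\HRic(\omega)$, where $\HRic(\omega)$ is the $\omega$-harmonic part of the Ricci form. The associated evolution $\partial_t\omega_t=-\Ric(\omega_t)+\HRic(\omega_t)$ is the pseudo-Calabi flow studied in \cite{CZ13}. Its implicit discretization with time step $\tau>0$ is the \emph{Ricci iteration} of Rubinstein \cite{Rub07,Rub08}:
\begin{equation}\label{eq:iteration}
\frac{\omega_{i+1}-\omega_i}{\tau}=-\Ric(\omega_{i+1})+\HRic(\omega_{i+1}),\qquad i\in\NN.
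\end{equation}
He made the following prediction \cite[Conjecture 2.1]{Rub07}.

\begin{conjecture}\label{conj}
If $\Omega$ contains a cscK metric, then from every K\"ahler form $\omega_0\in\Omega$ the iteration \eqref{eq:iteration} can be continued indefinitely, and it converges in a suitable sense to a cscK metric.
\end{conjecture}

For classes proportional to $c_1(X)$ this was studied in \cite{Rub08,Kel09,BBEGZ19,DR19}. The general case was settled by Zhang, who proved the next three results \cite[Theorems 1.4--1.6]{Zha23}. The first two do not assume that a cscK metric exists.

\begin{theorem}\label{thm:exist}
There is $\tau_0=\tau_0(X,\Omega)\in(0,\infty]$ such that, for $0<\tau<\tau_0$, each K\"ahler form $\omega_0\in\Omega$ is the initial term of a unique infinite sequence of K\"ahler forms solving \eqref{eq:iteration}.
\end{theorem}

\begin{theorem}\label{thm:monotone}
The K-energy decreases strictly at every step of this sequence, unless the sequence is constant and $\omega_0$ is cscK.
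\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $\Omega$ contains a cscK metric. Then for every $\tau>0$ and every K\"ahler form $\omega_0\in\Omega$ the sequence \eqref{eq:iteration} exists, and there are $g_i\in\mathrm{Aut}_0(X)$ such that $g_i^*\omega_i$ converges smoothly to a cscK metric.
\end{theorem}

Our purpose is to simplify the proof of Theorem \ref{thm:main}. The difficulty is that $\omega_{i+1}$ solves a twisted cscK equation whose twisting form $\omega_i/\tau$ is not controlled a priori. Zhang overcomes it by establishing uniform estimates of all orders. He quotes from \cite[\S3]{CC2} the two-sided bound for the volume ratio and the $W^{2,p}$ estimate, and then carries out a Nash--Moser iteration for a coupled gradient and Laplacian quantity. To pass these estimates from one step to the next he also bounds the automorphisms $g_i^{-1}\circ g_{i+1}$.

We use none of these estimates. Our starting point is that the map $\omega_i\mapsto\omega_{i+1}$ is the inverse of an explicit operator of order two on potentials. Near a cscK metric this operator is a local diffeomorphism from $C^{k+2,\alpha}$ to $C^{k,\alpha}$ for every $k\geq0$, \emph{including $k=0$}. Hence it is enough to prove that the potentials converge in $C^{0,\alpha}$. Compactness in that norm follows from an $L^2$ bound for the volume ratio, which takes a few lines. The limits are then only known to be H\"older continuous, so we identify them by moving along a weak geodesic.

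The local argument also confirms the expectation, stated at the end of \cite[\S6]{Zha23}, that the $g_i$ are superfluous. To our knowledge the following result is new. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:exp}
In the setting of Theorem \ref{thm:main}, there are a cscK metric $\omega_\infty\in\Omega$ and $\theta\in(0,1)$ such that $\|\omega_i-\omega_\infty\|_{C^k}\leq C_k\theta^i$ for all $i,k\in\NN$, with $C_k$ independent of $i$.
\end{theorem}

Let us say what is taken from earlier work. As in \cite{Zha23}, a single step of the iteration is solved by the existence theorem of Chen--Cheng. That theorem concerns one fixed smooth twisting form, and we draw no estimate from it. We also share with \cite{Zha23} the use of \cite{BDL17,BDL20}, from which we additionally quote geodesic convexity and the regularity of minimizers. The other new input is Ko\l odziej's H\"older estimate \cite{Kol08,DDGHKZ}.

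The proofs of Theorems \ref{thm:exist} and \ref{thm:monotone} are Zhang's and are included for completeness. The use of properness to choose a gauge and the variational inequality satisfied by a limit come from \cite{DR19,Zha23}. The auxiliary Monge--Amp\`ere equation in Proposition \ref{prop:holder} is an idea of Chen--Cheng \cite{CC1}. We combine it with the pointwise maximum principle, as in Deruelle--Di Nezza \cite{DD22}, and let its right hand side depend on the function being estimated, as in Guo--Phong--Tong \cite{GPT23}. Uniform integrability along weak geodesics was exploited by Di Nezza--Lu \cite{DL22}. The operator $P$ in Proposition \ref{prop:local} is that of Chen--Zheng \cite{CZ13}, and the linear theory resembles that of \cite{Hash19}. For the flow, stability near a cscK metric is proved in \cite{CZ13}, and by Cheng--Tian \cite{CT26} for initial volume forms that are $C^0$-close to the cscK one.

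\medskip
\textbf{Organization.} We fix notation in \S\ref{sec:functionals}. In \S\ref{sec:weak} we state the quoted results and prove a criterion for a bounded potential to be cscK. Theorems \ref{thm:exist} and \ref{thm:monotone} are proved in \S\ref{sec:basic}. The two estimates of \S\ref{sec:estimates} lead to Theorem \ref{thm:main} in \S\ref{sec:convergence}, and \S\ref{sec:auto} contains the proof of Theorem \ref{thm:exp}.

\section{Energy functionals}\label{sec:functionals}

Fix a reference K\"ahler form $\omega\in\Omega$, unrelated to the initial metric of the iteration, and put $V:=\int_X\omega^n$. For a function $u$ write $\omega_u:=\omega+\ddc u$. Let $\cH$ be the space of smooth $u$ with $\omega_u>0$, and $\cP\supset\cH$ the space of bounded $\omega$-plurisubharmonic functions. For $u\in\cP$, let $\mu_u:=\omega_u^n/V$ be the Bedford--Taylor probability measure \cite{BT82}, and set $\mu:=\omega^n/V$. For $u\in\cH$ put
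$$
\tr_u:=\tr_{\omega_u},\qquad \Delta_u:=\tr_u\ddc,\qquad F_u:=\log\frac{\omega_u^n}{\omega^n},
$$
and let $\Delta$ denote the Laplacian $\tr_\omega\ddc$. Then
\begin{equation}\label{eq:scal}
R(\omega_u)=\tr_u\Ric(\omega)-\Delta_uF_u.
\end{equation}

For $u,v\in\cP$ and a smooth closed real $(1,1)$-form $\chi$, define
\begin{align*}
E(u)&:=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\\
E^\chi(u)&:=\frac1V\sum_{j=0}^{n-1}\int_Xu\,\chi\wedge\omega_u^j\wedge\omega^{n-1-j},\\
I(u,v)&:=\int_X(v-u)\,(d\mu_u-d\mu_v),\\
J(u,v)&:=\int_X(v-u)\,d\mu_u-E(v)+E(u).
\end{align*}
The entropy $\Ent(u)\in[0,\infty]$ is $\int_X\log(d\mu_u/d\mu)\,d\mu_u$ if $\mu_u\ll\mu$, and $+\infty$ otherwise. The K-energy is
$$
K(u):=\Ent(u)+\bar R\,E(u)-E^{\Ric(\omega)}(u),\qquad\text{so that } K(0)=0.
$$
Adding constants to potentials does not change $I$, $J$ or $K$. Under uniform convergence in $\cP$, the measure $\mu_u$ is weakly continuous, the functionals $E,E^\chi,I,J$ are continuous, and $\Ent$ and $K$ are lower semicontinuous.

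The functional $I$ is symmetric, and on $\cH$ it vanishes only if $u-v$ is constant. One has the classical inequalities
\begin{equation}\label{eq:IJ}
0\leq\tfrac1{n+1}I(u,v)\leq J(u,v)\leq I(u,v)
\end{equation}
and the quasi-triangle inequality \cite[Theorem 1.8]{BBEGZ19}
\begin{equation}\label{eq:triangle}
I(u,v)\leq C_n\big(I(u,w)+I(w,v)\big).
\end{equation}
If $\sup_Xu=0$, then $\int_X|u|\,d\mu\leq C$, and $\int_X|u|\,\omega_u^j\wedge\omega^{n-j}$ increases with $j$ by integration by parts. Consequently
\begin{equation}\label{eq:K-Ent}
\int_X|u|\,d\mu_u\leq I(0,u)+C,\qquad |\bar RE(u)-E^{\Ric(\omega)}(u)|\leq C\big(I(0,u)+1\big),
\end{equation}
with $C=C(X,\omega)$. The second inequality compares $K(u)$ with $\Ent(u)$, and it holds without the normalization.

For $u,f\in\cH$, the variations of $K(u)$ and $J(u,f)$ as $u$ moves in the direction $\xi$ are
\begin{equation}\label{eq:variation}
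\int_X\xi\,(\bar R-R(\omega_u))\,d\mu_u\qquad\text{and}\qquad\int_X\xi\,(\tr_u\omega_f-n)\,d\mu_u.
\end{equation}
Thus $J(\cdot,f)-E^{\omega_f}+nE$ is constant on $\cH$, and also on $\cP$ by decreasing approximation. In other words, $K+\lambda J(\cdot,f)$ is the K-energy twisted by $\lambda\omega_f$, up to a constant.

Finally, $G:=\mathrm{Aut}_0(X)$ acts on $\cH/\RR$ by $\omega_{g.u}=g^*\omega_u$, that is, $g.u=g.0+u\circ g$. A change of variables gives $I(g.u,g.v)=I(u,v)$.

\section{Bounded potentials and weak geodesics}\label{sec:weak}

We first state the results that we quote. Apart from them, we use Yau's solution of the Calabi conjecture \cite{Yau78} and standard elliptic theory.

\begin{theorem}\label{thm:pluri}
The following hold.
\begin{enumerate}
\item \textup{(\cite{Tian87})} There are $\varepsilon\in(0,1]$ and $C>0$ such that $\int_Xe^{-4\varepsilon\psi}d\mu\leq C$ for all $\psi\in\cH$ with $\sup_X\psi=0$.
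\item \textup{(\cite{Zer01}; see \cite[Corollary 4.16]{Dar19})} Given $p,A>0$, the integral $\int_Xe^{-pf}d\mu$ is uniformly bounded over all $f\in\cH$ with $\sup_Xf=0$ and $I(0,f)\leq A$.
\item \textup{(\cite{Kol08}, \cite[Theorem A*]{DDGHKZ})} Let $\beta:=\frac1{n+1}$. Given $A>0$, the set of $u\in\cH$ with $\sup_Xu=0$ and $\int_Xe^{2F_u}d\mu\leq A$ is bounded in $C^{0,\beta}(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1, Corollary 4.5]{CC2}, \cite[Theorems 1.2, 4.13]{BDL17}}]\label{thm:twisted}
Let $f\in\cH$ and $\lambda>0$. Assume that $K+\lambda J(\cdot,f)\geq\gamma I(0,\cdot)-C$ on $\cH$ for some $\gamma,C>0$. Then the equation
$$
R(\omega_u)-\bar R=\lambda(\tr_u\omega_f-n)
$$
has a solution $u\in\cH$. It is unique up to a constant, and it minimizes $K+\lambda J(\cdot,f)$ over $\cP$.
\end{theorem}

In \cite{CC2} the hypothesis is phrased in terms of the distance $d_1$. It follows from ours by \cite[Proposition 5.5]{DR17}.

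\begin{theorem}[{\cite{BB17}, \cite[Theorems 1.4, 1.5]{BDL20}}]\label{thm:cscK}
Assume that $\omega$ is cscK.
\begin{enumerate}
\item $K\geq0$ on $\cP$, and $K(v)=0$ if and only if $v$ is a smooth cscK potential. In that case $g^*\omega_v=\omega$ for some $g\in G$.
\item There are $\gamma,C>0$ with $K(u)\geq\gamma\inf_{g\in G}I(0,g.u)-C$ for all $u\in\cH$.
\end{enumerate}
\end{theorem}

When $\omega$ is cscK, $K$ is $G$-invariant on $\cH$. Indeed, $K(g.u)-K(u)$ does not depend on $u$ by \eqref{eq:variation}, and it vanishes at $u=0$ by (1).

\begin{theorem}[{\cite[\S2.2]{Ber15}, \cite{BB17}, \cite[Theorem 1.2]{BDL17}}]\label{thm:geodesic}
For $v\in\cP$, the weak geodesic $(\phi_t)_{t\in[0,1]}$ from $\phi_0=v$ to $\phi_1=0$ lies in $\cP$. For each $x\in X$ the function $t\mapsto\phi_t(x)$ is convex and Lipschitz with constant $\sup_X|v|$. The function $t\mapsto K(\phi_t)$ is convex.
\end{theorem}

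The next lemma will identify the limits of the iteration without any knowledge of their smoothness.

\begin{lemma}\label{lem:critical}
Assume that $\omega$ is cscK. Let $\lambda>0$, and let $v\in\cP$ satisfy
\begin{equation}\label{eq:critical}
K(v)\leq K(\phi)+\lambda I(\phi,v)\qquad\text{for all }\phi\in\cP.
\end{equation}
Then $v$ is smooth, and $g^*\omega_v=\omega$ for some $g\in G$.
\end{lemma}

\begin{proof}
The choice $\phi=0$ shows that $K(v)<\infty$. Let $\phi_t$ be the geodesic from $v$ to $0$. Convexity gives $K(\phi_t)\leq(1-t)K(v)$, so \eqref{eq:critical} yields
$$
K(v)\leq\lambda\,\frac{I(\phi_t,v)}{t}\qquad(0<t\leq1).
$$
By Theorem \ref{thm:cscK}(1), it suffices to show that the right hand side tends to $0$ with $t$.

As $t\searrow0$, the uniformly bounded functions $h_t:=(\phi_t-v)/t$ decrease to a bounded Borel function $h$. Hence
\begin{equation}\label{eq:o(t)}
\frac{I(\phi_t,v)}t=\int_Xh_t\,(d\mu_v-d\mu_{\phi_t})\leq\int_Xh_t\,d\mu_v-\int_Xh\,d\mu_{\phi_t}.
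\end{equation}
The first integral on the right tends to $\int_Xh\,d\mu_v$ by dominated convergence. For the second, note that $\phi_t$ and $K(\phi_t)$ are uniformly bounded, hence so is $\Ent(\phi_t)$ by \eqref{eq:K-Ent}. The densities $d\mu_{\phi_t}/d\mu$, $t\in[0,1]$, are therefore uniformly integrable. Also $\mu_{\phi_t}\to\mu_v$ weakly, because $\phi_t\to v$ uniformly. By Lusin's theorem, $h$ agrees with a continuous function bounded by $\sup_X|h|$ outside a set of arbitrarily small $\mu$-measure, and such a set has uniformly small $\mu_{\phi_t}$-measure. Thus $\int_Xh\,d\mu_{\phi_t}\to\int_Xh\,d\mu_v$, and the right hand side of \eqref{eq:o(t)} tends to $0$.
\end{proof}

\section{Basic properties of the Ricci iteration}\label{sec:basic}

From now on $\lambda:=1/\tau$, and $u_i\in\cH/\RR$ denotes the potential of $\omega_i$. Equation \eqref{eq:iteration} says that the closed form $\Ric(\omega_{i+1})+\lambda(\omega_{i+1}-\omega_i)$, which is cohomologous to $\Ric(\omega_{i+1})$, is $\omega_{i+1}$-harmonic. Equivalently, its trace is constant, and then the constant is $\bar R$. So with $f=u_i$ and $u=u_{i+1}$, one step of the iteration is the scalar equation
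\begin{equation}\label{eq:step}
R(\omega_u)-\bar R=\lambda(\tr_u\omega_f-n)=\lambda\Delta_u(f-u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By \eqref{eq:K-Ent} there is $C_0\geq0$ such that $K+C_0I(0,\cdot)$ is bounded below on $\cH$. For $u,f\in\cH$ we have
$$
J(u,f)=J(u,0)+\int_Xf\,d\mu_u-E(f)\geq\frac{I(0,u)}{n+1}-\osc_Xf.
$$
If $\lambda>(n+1)C_0$, Theorem \ref{thm:twisted} therefore applies to every $f\in\cH$. We may take $\tau_0:=1/((n+1)C_0)$.
\end{proof}

If $\Omega$ contains a cscK metric, we choose it as $\omega$. Then $C_0=0$ is admissible, and so $\tau_0=\infty$.

For $\tau<\tau_0$, let $Tf\in\cH/\RR$ denote the solution of \eqref{eq:step}, so that $u_{i+1}=Tu_i$. Uniqueness implies $T(g.f)=g.Tf$ for $g\in G$. The minimizing property reads
\begin{equation}\label{eq:min}
K(Tf)+\lambda J(Tf,f)\leq K(\phi)+\lambda J(\phi,f)\qquad\text{for all }\phi\in\cP.
\end{equation}

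\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Taking $\phi=f=u_i$ in \eqref{eq:min} and using \eqref{eq:IJ}, we get
\begin{equation}\label{eq:decrease}
I(u_{i+1},u_i)\leq(n+1)\tau\,\big(K(u_i)-K(u_{i+1})\big).
\end{equation}
So $K(u_{i+1})\leq K(u_i)$, and equality forces $\omega_{i+1}=\omega_i$. By \eqref{eq:step}, $\omega_{j+1}=\omega_j$ holds if and only if $\omega_{j+1}$ is cscK. Hence in the case of equality $\omega_i$ is cscK and coincides with all earlier terms. By uniqueness it coincides with all later terms as well.
\end{proof}

\section{Two estimates for a single step}\label{sec:estimates}

In the rest of the paper $\omega$ is cscK and $\tau>0$ is fixed. Our only global estimate is the following.

\begin{proposition}\label{prop:holder}
Let $f\in\cH$ and $u=Tf$ be normalized by $\sup_Xf=\sup_Xu=0$. If $I(0,f)$, $I(0,u)$ and $K(u)$ are at most $A$, then $\|u\|_{C^{0,\beta}}\leq C$, where $C$ depends only on $X,\omega,\tau$ and $A$.
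\end{proposition}

\begin{proof}
Choose $a\geq0$ with $\Ric(\omega)+a\omega\geq\omega$, and set
$$
w:=F_u+\lambda f-(\lambda+a)u,\qquad \rho:=\log(1+e^w)>0.
$$
By \eqref{eq:scal} and \eqref{eq:step},
\begin{equation}\label{eq:w}
\Delta_uw=\tr_u\Ric(\omega)-\bar R-a(n-\tr_u\omega)\geq\tr_u\omega-C.
\end{equation}
Since $f\leq0$, we have $w\leq\rho\leq\log2+\max(F_u,0)+(\lambda+a)|u|$. Using $xe^x\geq-e^{-1}$ and then \eqref{eq:K-Ent}, we find
$$
b:=\int_X\rho\,d\mu_u\leq\log 2+\Ent(u)+e^{-1}+(\lambda+a)\int_X|u|\,d\mu_u\leq C.
$$

Yau's theorem provides $\psi\in\cH$ with
$$
\omega_\psi^n=\frac\rho b\,\omega_u^n,\qquad\sup_X\psi=0.
$$
The arithmetic-geometric mean inequality gives $\Delta_u\psi\geq n(\rho/b)^{1/n}-\tr_u\omega$. With $\varepsilon\in(0,1]$ as in Theorem \ref{thm:pluri}(1), it follows from \eqref{eq:w} that
$$
\Delta_u(w+\varepsilon\psi)\geq n\varepsilon(\rho/b)^{1/n}-C.
$$
At a maximum point of $w+\varepsilon\psi$ we thus have $\rho\leq C$, and hence $w+\varepsilon\psi\leq w\leq\rho\leq C$. So $w+\varepsilon\psi\leq C$ on all of $X$. As $u\leq0$, this implies
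$$
F_u\leq C-\varepsilon\psi-\lambda f.
$$
By the Cauchy--Schwarz inequality and Theorem \ref{thm:pluri}(1),(2),
$$
\int_Xe^{2F_u}d\mu\leq C\Big(\int_Xe^{-4\varepsilon\psi}d\mu\Big)^{1/2}\Big(\int_Xe^{-4\lambda f}d\mu\Big)^{1/2}\leq C.
$$
Now apply Theorem \ref{thm:pluri}(3).
\end{proof}

The second estimate is local. Fix $\alpha\in(0,\beta)$. For $k\in\NN$ let $\cB^k:=C^{k,\alpha}(X,\RR)/\RR$, with quotient norms $\|\cdot\|_k$ chosen to increase with $k$. Recall that at the cscK metric $\omega$ the Lichnerowicz operator is
\begin{equation}\label{eq:L}
L\xi:=\Delta^2\xi+\langle\Ric(\omega),\ddc\xi\rangle_\omega=\cD^*\cD\xi,\qquad\cD:=\bar\partial\nabla^{1,0};
\end{equation}
see \cite[\S4.1]{Sze14}. In particular $L$ is real, elliptic, self-adjoint and nonnegative.

\begin{proposition}\label{prop:local}
For each $k\in\NN$ there is a smooth map from a neighborhood of $0$ in $\cB^k$ to $\cB^{k+2}$ that fixes $0$ and agrees with $T$ on K\"ahler potentials. In particular there are $\varepsilon_k,C_k>0$ such that
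\begin{equation}\label{eq:gain}
\|Tf\|_{k+2}\leq C_k\|f\|_k\qquad\text{for all }f\in\cH\text{ with }\|f\|_k\leq\varepsilon_k.
\end{equation}
\end{proposition}

\begin{proof}
For $u$ near $0$ in $\cB^{k+2}$, define $P(u)\in\cB^{k+2}$ by
\begin{equation}\label{eq:P}
\Delta_uP(u)=\tr_u\Ric(\omega)-\bar R.
\end{equation}
To see that this is possible, multiply by $\omega_u^n$. The left hand side becomes the linear operator $P\mapsto n\ddc P\wedge\omega_u^{n-1}$, from $\cB^{k+2}$ to the space of $C^{k,\alpha}$ top-degree forms of integral zero. It depends polynomially on $u$ and is invertible at $u=0$. The right hand side becomes a form in the same space, again polynomial in $u$. Hence $P$ is a well-defined smooth map near $0$, and $P(0)=0$ since $\omega$ is cscK.

Consider the smooth map
$$
\Psi(u):=u-\tau\big(F_u-P(u)\big)
$$
from a neighborhood of $0$ in $\cB^{k+2}$ to $\cB^k$. It fixes $0$. For smooth $u$, \eqref{eq:scal} and \eqref{eq:P} give $\Delta_u(\Psi(u)-u)=\tau(R(\omega_u)-\bar R)$. So for such $u$, \emph{the equation $\Psi(u)=f$ is equivalent to \eqref{eq:step}}.

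Let primes denote differentials at $0$. From \eqref{eq:P} we get $\Delta P'\xi=-\langle\Ric(\omega),\ddc\xi\rangle_\omega$. Therefore
\begin{equation}\label{eq:linear}
\Psi'\xi=-\tau\Delta\xi+(\xi+\tau P'\xi),\qquad-\Delta\Psi'\xi=-\Delta\xi+\tau L\xi,
\end{equation}
the second identity in the sense of distributions. The operator $-\tau\Delta:\cB^{k+2}\to\cB^k$ is an isomorphism. The operator $\xi\mapsto\xi+\tau P'\xi$ is bounded on $\cB^{k+2}$, hence compact as a map into $\cB^k$. So $\Psi'$ is Fredholm of index zero. If $\Psi'\xi=0$, then $\xi$ solves the elliptic equation $-\Delta\xi+\tau L\xi=0$. It is therefore smooth, and pairing the equation with $\xi$ shows that it is constant. Thus $\Psi'$ is invertible, and $\Psi$ has a smooth local inverse $\Psi^{-1}$.

It remains to check that $u:=\Psi^{-1}(f)$ equals $Tf$ when $f\in\cH$. Up to a constant,
$$
\log\frac{\omega_u^n}{\omega^n}=P(u)+\lambda(u-f).
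$$
If $u\in C^{m,\alpha}$ with $m\geq2$, then $P(u)\in C^{m,\alpha}$ by Schauder theory for \eqref{eq:P}. Regularity for $C^{2,\alpha}$ solutions of the Monge--Amp\`ere equation (difference quotients and Schauder theory) then gives $u\in C^{m+2,\alpha}$. So $u$ is smooth and solves \eqref{eq:step}, and $u=Tf$ by uniqueness.
\end{proof}

\section{Smooth convergence of the Ricci iteration}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence exists for every $\tau>0$ by \S\ref{sec:basic}. We measure its distance to $\omega$ modulo $G$ by
$$
\delta_k(i):=\inf_{g\in G}\|g.u_i\|_k.
$$

\emph{Step 1: compactness.} The numbers $K(u_i)\geq0$ decrease to a limit $K_\infty$. By Theorem \ref{thm:cscK}(2) there are $h_i\in G$ such that $v_i:=h_i.u_i$ satisfies $I(0,v_i)\leq C$. For $i\geq1$ we have $v_i=T(h_i.u_{i-1})$, and by \eqref{eq:triangle} and \eqref{eq:decrease},
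$$
I(0,h_i.u_{i-1})\leq C_n\big(I(0,v_i)+I(u_i,u_{i-1})\big)\leq C.
$$
Moreover $K(v_i)=K(u_i)\leq K(u_0)$. By Proposition \ref{prop:holder}, the $v_i$, normalized by $\sup_Xv_i=0$, are bounded in $C^{0,\beta}$. So they are precompact in $C^{0,\alpha}$.

\emph{Step 2: $\delta_0(i)\to0$.} Suppose that $v_i\to v$ in $C^{0,\alpha}$ along a subsequence. Then $v\in\cP$. For every $\phi\in\cP$, \eqref{eq:min} and \eqref{eq:IJ} give
$$
K_\infty\leq K(u_{i+1})=K(Tv_i)\leq K(\phi)+\lambda I(\phi,v_i).
$$
Lower semicontinuity gives $K(v)\leq K_\infty$, so in the limit $v$ satisfies \eqref{eq:critical}. By Lemma \ref{lem:critical}, $g^*\omega_v=\omega$ for some $g\in G$. Then
$$
(h_i\circ g)^*\omega_i=g^*\omega_{v_i}=\omega+\ddc\big((v_i-v)\circ g\big),
$$
and so $\delta_0(i)\to0$ along the subsequence. By Step 1 every subsequence contains one of this kind. Hence $\delta_0(i)\to0$.

\emph{Step 3: higher norms.} Since $T$ commutes with $G$, \eqref{eq:gain} gives
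$$
\delta_{k+2}(i+1)\leq C_k\,\delta_k(i)\qquad\text{whenever }\delta_k(i)<\varepsilon_k.
$$
By induction $\delta_k(i)\to0$ for every even $k$. Let $k(i)\to\infty$ through even integers so slowly that $\delta_{k(i)}(i)\to0$, and pick $g_i\in G$ with $\|g_i.u_i\|_{k(i)}\to0$. Then $g_i^*\omega_i\to\omega$ smoothly.
\end{proof}

\section{Convergence without automorphisms}\label{sec:auto}

To prove Theorem \ref{thm:exp}, we show that $T$ contracts in the directions transverse to the orbit of $\omega$. As in stability arguments for geometric flows (compare \cite{CZ13}), the remaining directions are corrected by automorphisms, and the corrections are summable.

Let $\Lambda:=(\Psi')^{-1}$. It maps $\cB^k$ to $\cB^{k+2}$ for every $k$, so it is a compact operator on $\cB^0$. Let $N:=\ker L/\RR$, a finite-dimensional space of smooth real functions modulo constants. Let $\Pi:\cB^0\to N$ be the projection determined by
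$$
\int_X(f-\Pi f)\,\Delta\eta\,d\mu=0\qquad\text{for all }\eta\in N.
$$

\begin{lemma}\label{lem:spectrum}
The operator $Q:=\Lambda-\Pi$ on $\cB^0$ has spectral radius less than $1$.
\end{lemma}

\begin{proof}
As $Q$ is compact, it suffices to show that its nonzero complex eigenvalues lie in $(0,1)$. Testing the second identity in \eqref{eq:linear} against $\eta\in N$ gives $\Pi\Psi'=\Pi$ on $\cB^2$. Hence $\Pi\Lambda=\Pi$ and $\Pi Q=0$.

Suppose that $Q\xi=\sigma\xi$ with $\sigma\neq0$ and $\xi\neq0$ in $\cB^0\otimes\mathbb C$. Then $\Pi\xi=0$ and $\Lambda\xi=\sigma\xi$. So $\xi$ is smooth and $\xi=\sigma\Psi'\xi$. Pairing with $-\Delta\bar\xi$ and using \eqref{eq:linear}, we obtain
$$
\int_X|\bar\partial\xi|^2d\mu=\sigma\Big(\int_X|\bar\partial\xi|^2d\mu+\tau\int_X\bar\xi\,L\xi\,d\mu\Big).
$$
Since $\Pi\xi=0$, we have $\xi\notin N\otimes\mathbb C$, so all these integrals are positive. Thus $0<\sigma<1$.
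\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Choose $r<\theta<1$ with $r$ larger than the spectral radius of $Q$. The norm $|f|:=\sum_{j\geq0}r^{-j}\|Q^jf\|_0$ is equivalent to $\|\cdot\|_0$ and satisfies $|Qf|\leq r|f|$.

For $\eta\in N$, \eqref{eq:L} shows that $Y_\eta:=\mathrm{Re}\,\nabla^{1,0}\eta$ is a real holomorphic vector field, and $\mathcal L_{Y_\eta}\omega=\ddc\eta$. Put $e_\eta:=\exp(-Y_\eta)\in G$. For $u\in\cH$ and small $\eta$ we have, in $\cB^0$,
\begin{align*}
e_\eta.u&=u-\int_0^1(\eta+Y_\eta u)\circ\exp(-sY_\eta)\,ds\\
&=u-\eta+O\big(\|\eta\|_0^2+\|\eta\|_0\|u\|_2\big).
\end{align*}
Proposition \ref{prop:local} gives $Tf=\Lambda f+O(\|f\|_0^2)$ in $\cB^2$ when $f\in\cH$ is small in $\cB^0$. Therefore
$$
Sf:=e_{\Pi f}.Tf=Qf+O(\|f\|_0^2)\qquad\text{in }\cB^0.
$$
So there is $\delta>0$ such that $|Sf|\leq\theta|f|$ for all $f\in\cH$ with $|f|\leq\delta$.

By Step 2 of \S\ref{sec:convergence}, there are $m\in\NN$ and $g_0\in G$ with $|g_0.u_m|\leq\delta$. Put $f_j:=S^j(g_0.u_m)$, so that $|f_j|\leq\delta\theta^j$. Because $T$ commutes with $G$,
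$$
f_j=g_j.u_{m+j},\qquad\text{where } g_{j+1}:=g_j\circ e_{\Pi f_j}.
$$
Let $d$ be the distance of a left-invariant Riemannian metric on the Lie group $G$. It is complete, and $d(g_j,g_{j+1})=d(\mathrm{id},e_{\Pi f_j})\leq C\theta^j$. Hence $g_j$ converges to some $g\in G$, and $q_j:=g_j^{-1}\circ g$ satisfies $d(\mathrm{id},q_j)\leq C\theta^j$. Since $G$ acts smoothly on $X$,
$$
\|g.u_{m+j}\|_0=\|q_j.f_j\|_0\leq\|q_j.0\|_0+\|f_j\circ q_j\|_0\leq C\theta^j.
$$
Finally $g.u_{i+1}=T(g.u_i)$, so $k$ applications of \eqref{eq:gain} give $\|g.u_{i+k}\|_{2k}\leq C'_k\theta^i$ for all large $i$. The theorem follows with $\omega_\infty:=(g^{-1})^*\omega$.
\end{proof}

\end{document}
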